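\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark*}{Remark}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bC}{\partial\mathcal{C}}
\newcommand{\clC}{\overline{\mathcal{C}}}
\newcommand{\dC}{d_{\mathcal{C}}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[A short proof of the Colbois--Verovic theorem]{A short proof of the Colbois--Verovic theorem on Hilbert domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C60; Secondary 52A20}

\begin{abstract}
Colbois and Verovic showed that a Hilbert domain which embeds quasi-isometrically in a finite-dimensional normed space is the interior of a convex polytope. We derive this directly from the definition of the metric and the separation of a point from a polytope.
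\end{abstract}

\maketitle

\section{Introduction}

Let $\cC$ be a non-empty bounded open convex subset of $\RR^m$, with $m\geq1$. The line through two distinct points $p,q\in\cC$ crosses $\bC$ at two points $a$ and $b$, which we name so that $a,p,q,b$ come in this order. Writing $|\cdot|$ for the Euclidean norm, put
\begin{equation}\label{equ:metric}
\dC(p,q):=\frac12\ln\left(\frac{|q-a|}{|p-a|}\cdot\frac{|p-b|}{|q-b|}\right),
\qquad \dC(p,p):=0 .
\end{equation}
This is the \emph{Hilbert metric}, and $(\cC,\dC)$ is called a \emph{Hilbert domain}. Its closed balls are compact and affine segments are geodesics. The surveys \cite{LN,PT,Ver14} give the general background.

An ellipsoid yields hyperbolic space, whereas a simplex yields a normed vector space. The next two results, which we quote only for context, describe domains that resemble the second example. A \emph{convex polytope} is the convex hull of a finite set that affinely spans $\RR^m$.

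\begin{theorem}[\cite{FK}, Theorem~2]
The Hilbert domains isometric to a normed vector space are exactly the open simplices.
\end{theorem}

\begin{theorem}[\cite{Ber,Ver15}; \cite{CVV} for $m=2$]\label{thm:lipschitz}
The Hilbert metric of the interior of a convex polytope in $\RR^m$ is bi-Lipschitz equivalent to Euclidean $m$-space.
\end{theorem}

Colbois and Verovic \cite{CV} obtained a converse to Theorem~\ref{thm:lipschitz} that requires only a map of the following kind.

\begin{definition}
Let $A\geq1$ and $B\geq0$. A map $f$ from $\cC$ to a normed vector space $(V,\norm{\cdot})$ is an \emph{$(A,B)$-quasi-isometric embedding} if, for all $p,q\in\cC$,
\begin{equation}\label{equ:qi}
\frac1A\,\dC(p,q)-B\leq\norm{f(p)-f(q)}\leq A\,\dC(p,q)+B .
\end{equation}
\end{definition}

Their proof combines a packing argument in $V$ with the estimate of Karlsson and Noskov on Gromov products \cite{KN}, an analysis of convex curves in the plane, and Klee's theorem on plane sections \cite{Kle}. Vernicos replaced the last two steps by an argument on the extreme points of the dual body \cite[Section~3 of the arXiv version]{Ver15}. He also treated bi-Lipschitz equivalence by volume growth \cite{Ver13}, and gave a variant for isometric embeddings based on supporting hyperplanes, plane sections and the Krein--Milman theorem \cite[Section~6.2]{Ver14}. See also \cite[Theorem~3.6]{LN} for isometric embeddings and \cite[Section~7]{LR} for Thompson's metric.

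The arguments of Colbois--Verovic and of Vernicos use rays whose mutual distance at time $t$ is about $2t$, the largest possible. This imposes a symmetric condition on each pair of endpoints, and one must then show that a non-polytope has many points satisfying it. Our observation is that distance about $t$ is enough, and that it holds as soon as a supporting hyperplane at \emph{one} endpoint misses the other. The endpoints can then be chosen one after another, directly in $\RR^m$. Gromov products, plane sections, dual bodies and extreme points are no longer needed, and the proof also bounds the number of vertices.

\begin{theorem}\label{thm:main}
Suppose that a Hilbert domain $(\cC,\dC)$ in $\RR^m$ has an $(A,B)$-quasi-isometric embedding in a normed vector space $V$ of finite dimension. Then $\cC$ is the interior of a convex polytope with at most $(1+2A^2)^{\dim V}$ vertices.
\end{theorem}

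The finiteness of $\dim V$ is tacit in \cite{CV}, whose proof uses the finiteness of a packing number of a ball of $V$. It cannot be dropped, because $p\mapsto\dC(p,\cdot)-\dC(p_0,\cdot)$, with $p_0\in\cC$ fixed, embeds every Hilbert domain isometrically in $\ell^\infty(\cC)$. It is automatic when the image of $f$ is coarsely dense, as the final remark shows.

\section{Proof of Theorem~\ref{thm:main}}

From Foertsch--Karlsson \cite{FK} and Colbois--Verovic \cite{CV} we keep the idea of rescaling the images of diverging rays to obtain separated points in a ball of $V$.

To make the rays diverge we use a classical inequality. It is the easy half of the description of the Funk metric by supporting hyperplanes (see \cite{Yam,PT}, and compare Birkhoff's formula in \cite[Section~3]{Ver14}).

\begin{lemma}\label{lem:affine}
If an affine function $h:\RR^m\to\RR$ is positive on $\cC$, then
\[
\dC(p,q)\geq\frac12\ln\frac{h(p)}{h(q)}\qquad\text{for all }p,q\in\cC .
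\]
\end{lemma}

\begin{proof}
We may assume $p\neq q$. In the notation of \eqref{equ:metric}, we have $q=\lambda p+(1-\lambda)b$ with $\lambda:=|q-b|/|p-b|\in(0,1)$. Since $h(b)\geq0$, this gives $h(q)\geq\lambda h(p)$. Since $|q-a|\geq|p-a|$, we get $e^{2\dC(p,q)}\geq1/\lambda\geq h(p)/h(q)$.
\end{proof}

Call a sequence $x_1,\ldots,x_n$ in $\bC$ \emph{admissible} if, for each $k\geq2$, there is an affine function $h_k$, positive on $\cC$, such that
\[
h_k(x_k)=0\qquad\text{and}\qquad h_k(x_j)>0\quad\text{for all }j<k .
\]
In words, each point lies on a supporting hyperplane that misses the earlier ones. The embedding limits the length of such a sequence.

\begin{proposition}\label{prop:length}
Under the hypothesis of Theorem~\ref{thm:main}, every admissible sequence $x_1,\ldots,x_n$ satisfies $n\leq(1+2A^2)^{\dim V}$.
\end{proposition}

\begin{proof}
Let $f$ be the embedding. After translations, $0\in\cC$ and $f(0)=0$. For $t>0$ put
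\[
\gamma_k(t):=(1-e^{-2t})\,x_k\in\cC .
\]
The line $\RR x_k$ crosses $\bC$ at $x_k$ and at some $-\mu_kx_k$ with $\mu_k>0$, so \eqref{equ:metric} gives
\begin{equation}\label{equ:upper}
\dC(0,\gamma_k(t))=t+\frac12\ln\frac{\mu_k+1-e^{-2t}}{\mu_k}.
\end{equation}
Let $j<k$. As $h_k$ is affine and vanishes at $x_k$, we have $h_k(\gamma_k(t))=e^{-2t}h_k(0)$, and Lemma~\ref{lem:affine} gives
\begin{equation}\label{equ:lower}
\dC(\gamma_j(t),\gamma_k(t))\geq t+\frac12\ln\frac{h_k(\gamma_j(t))}{h_k(0)} .
\end{equation}
Both logarithms have finite limits as $t\to+\infty$, the second one because $h_k(\gamma_j(t))\to h_k(x_j)>0$.

By \eqref{equ:qi}, \eqref{equ:upper} and \eqref{equ:lower}, the vectors $v_k(t):=f(\gamma_k(t))/t$ therefore satisfy
\[
\norm{v_k(t)}\leq R_t\qquad\text{and}\qquad\norm{v_j(t)-v_k(t)}\geq r_t\quad(j\neq k)
\]
for some numbers $R_t\to A$ and $r_t\to1/A$. For large $t$, the $n$ open balls of radius $r_t/2$ centred at the $v_k(t)$ are disjoint and lie in the ball of radius $R_t+r_t/2$ centred at $0$. Comparing volumes yields $n\leq(1+2R_t/r_t)^{\dim V}$, and we let $t\to+\infty$.
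\end{proof}

\begin{remark*}
Proposition~2.1 of \cite{CV} bounds the size of a set of boundary points no two of which span a segment contained in $\bC$. Such a set is admissible in any order. The gain here is that an admissible sequence may also contain, for instance, both ends of an edge.
\end{remark*}

It remains to see that a longest admissible sequence has convex hull $\clC$. We use the usual way of enlarging an inscribed polytope, which is to add a point where a separating linear form is maximal.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A single boundary point is an admissible sequence. By Proposition~\ref{prop:length}, there is thus an admissible sequence $x_1,\ldots,x_n$ of greatest length, and $n\leq(1+2A^2)^{\dim V}$. Let $P\subseteq\clC$ be its convex hull.

Suppose that some $z\in\clC$ is not in $P$. Since $P$ is compact and convex, there is a linear form $\ell$ with $\ell(z)>\max_P\ell$. Let $x_{n+1}$ be a point where $\ell$ attains its maximum on $\clC$, and put $h_{n+1}:=\ell(x_{n+1})-\ell$. This non-constant affine function is non-negative on the open set $\cC$, hence positive there. It vanishes at $x_{n+1}$, which therefore belongs to $\bC$, and
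\[
h_{n+1}(x_j)\geq\ell(z)-\ell(x_j)>0\qquad\text{for all }j\leq n .
\]
So $x_1,\ldots,x_{n+1}$ is admissible, against the choice of $n$.

Hence $\clC=P$ is a convex polytope with at most $n$ vertices, and the open convex set $\cC$ is its interior.
\end{proof}

\begin{remark*}
A quasi-isometry is often also required to have coarsely dense image: for some $D\geq0$, every point of $V$ is within $D$ of a point of $f(\cC)$. In that case $\dim V<\infty$ need not be assumed.

Indeed, put $r:=A+B+D$. By \eqref{equ:qi}, the set $\{p\in\cC\mid\norm{f(p)}\leq2r+D\}$ is bounded for $\dC$, so finitely many balls of radius $1$, with centres $p_i$, cover it. Every $v\in V$ with $\norm{v}\leq2r$ is within $D$ of the image of a point of this set, hence within $r$ of some $f(p_i)$. By Riesz's lemma, the span of the $f(p_i)$ cannot be a proper subspace of $V$.
\end{remark*}

\end{document}
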